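\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Problem}[Th]{Problem}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ug}{\underline{\gamma}}
\newcommand{\eps}{\varepsilon}

\title[Linear extension operators in the case $p=1$]{Linear extension operators for higher-order weighted Sobolev spaces on the plane in the case $p=1$}
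\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $m\ge2$ and let $\gamma$ be a local Muckenhoupt $A_1$-weight on $\R^2$. We prove that every finite set admits a linear extension operator for $W^m_1(\R^2,\gamma)$ whose norm is bounded independently of the set. For an arbitrary closed set $S$ this yields a bounded linear extension operator for the space $BV^m(\R^2,\gamma)$, in which the derivatives of order $m$ are measures. The operator takes values in $W^m_1(\R^2,\gamma)$ if the weight is infinite $\mathcal H^1$-almost everywhere on $S$. In general measures cannot be avoided: for all $m,d\ge2$ there is a compact set in $\R^d$ with no bounded linear extension operator for $W^m_1(\R^d)$.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

One part of Whitney's extension problem asks whether the restrictions of smooth functions to a given set can be extended back by a bounded linear operator. For Sobolev spaces of order $m\ge2$ in several variables and for sets with no structure, the results known to us require $p>1$. At $p=1$ maximal functions are unbounded, and the literature concerns first-order spaces or regular sets. This paper treats $p=1$ for arbitrary planar sets and all orders $m\ge 2$, with the weights used by A.~I.~Tyulenev \cite{T} in the first-order theory.

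\subsection{The statement of the problem}
Cubes are closed and parallel to the axes. We write $Q_r(x)$ for the cube with center $x$ and side length $l(Q_r(x))=2r$. Let $\gamma$ be locally integrable and positive almost everywhere, and put $\ug_Q:=\essinf_Q\gamma$. Then $\gamma\in A_1^{\rm loc}(\R^d)$ means that
\begin{equation}\label{A1}
\fint_Q\gamma\le C_\gamma\,\ug_Q
\end{equation}
whenever $l(Q)\le1$. The space $W^m_1(\R^d,\gamma)$ carries the norm $\sum_{j\le m}\int\gamma|\nabla^jF|$.

The function $\gamma^*(x):=\lim_{r\to0}\ug_{Q_r(x)}$ is lower semicontinuous, and $\gamma^*\le\gamma\le C_\gamma\gamma^*$ almost everywhere. We define $BV^m(\R^d,\gamma)$ by allowing $\nabla^mF$ to be a Radon measure and replacing the last term of the norm by $\int\gamma^*\,d|\nabla^mF|$.

For $d=2$ and $m\ge2$ the elements of both spaces are continuous \cite{Dem}, and the trace $F|_S$ is the usual restriction. For $d>2$ we follow \cite{T} and restrict the precise representative, modulo $\mathcal H^{d-1}$-null sets. Trace spaces carry the quotient norm. A \emph{linear extension operator} is a bounded linear right inverse of the map $F\mapsto F|_S$.

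\begin{Problem}\label{Pr}
Let $m\ge2$ and $\gamma\in A_1^{\rm loc}(\R^d)$.
\begin{itemize}
\item[(\textbf{Q1})] For $m\ge d$, do finite sets admit linear extension operators for $W^m_1(\R^d,\gamma)$, with pointwise traces, whose norms are bounded independently of the set?
\item[(\textbf{Q2})] Does every closed set admit a linear extension operator for $BV^m(\R^d,\gamma)$?
\item[(\textbf{Q3})] Does every closed set admit one for $W^m_1(\R^d,\gamma)$?
\end{itemize}
\end{Problem}

\subsection{Previously known results}
\begin{itemize}
\item[(\textbf{R1})] C.~Fefferman \cite{F2} constructed linear extension operators for $C^m$ and arbitrary sets. For unweighted Sobolev spaces with $p>d$ this was done by P.~Shvartsman \cite{Sh1} when $m=1$, by A.~Israel \cite{Is} and Shvartsman \cite{Sh2} when $m=d=2$, and by Fefferman, Israel and G.~Luli \cite{FIL} in general. The recent preprint \cite{Pl} treats $m=d=2$ and $1<p<2$.
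\item[(\textbf{R2})] For $m=p=1$ and $\gamma\equiv1$, a hyperplane admits no linear extension operator (J.~Peetre \cite{P}; see also \cite{PW}). This gives no counterexample for $m\ge2$. In that case the trace space on a hyperplane is $B^{m-1}_{1,1}$ and a linear operator exists \cite{U}.
\item[(\textbf{R3})] Tyulenev \cite{T} described the traces of $W^1_1(\R^d,\gamma)$ on Ahlfors--David $(d-1)$-regular sets $S$. He obtained a linear extension operator when $\gamma^*=+\infty$ on $S$.
\end{itemize}

\subsection{Main results}
In the plane the answers to (Q1) and (Q2) are positive, and the answer to (Q3) is negative. To our knowledge all three are new already for $\gamma\equiv1$ and $m=2$.

\begin{Th}\label{Th1}
Let $m\ge2$ and $\gamma\in A_1^{\rm loc}(\R^2)$. Every finite set $E\subset\R^2$ admits a linear extension operator
$\Ext_E:W^m_1(\R^2,\gamma)|_E\to W^m_1(\R^2,\gamma)$
whose norm is bounded in terms of $m$ and $C_\gamma$ only.
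\end{Th}

\begin{Th}\label{Th2}
Let $m\ge2$, let $\gamma\in A_1^{\rm loc}(\R^2)$, and let $S\subset\R^2$ be closed.
\begin{itemize}
\item[(\textbf{1})] There is a linear extension operator $\Ext_S:BV^m(\R^2,\gamma)|_S\to BV^m(\R^2,\gamma)$ whose norm is bounded in terms of $m$ and $C_\gamma$ only.
\item[(\textbf{2})] If $\gamma^*=+\infty$ at $\mathcal H^1$-almost every point of $S$, then $\Ext_S$ takes values in $W^m_1(\R^2,\gamma)$. In particular, it is then a linear extension operator for that space.
\end{itemize}
\end{Th}

\begin{Th}\label{Th3}
Let $m,d\ge2$, and let $\mathfrak C\subset(0,1)$ be nonempty, compact, perfect and nowhere dense. Then $S=[0,1]^{d-1}\times\mathfrak C$ admits no linear extension operator for $W^m_1(\R^d)$.
\end{Th}

We leave (Q1) and (Q2) open for $d\ge3$. Our operators are not explicit, since the proof uses duality and compactness.

The core of the proof is Theorem \ref{Discrete}, a linear solution of a discrete $\ell_1$-minimization problem for fields of polynomials. Duality turns it into a nonlinear lifting problem for vector-valued fields. We solve the latter by Gaussian elimination on the parts of a suitable partition.

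Several ideas come from earlier work. The duality is a form of M.~L\'evy's extension theorem \cite{Le}; related arguments occur in \cite{MM}. The use of random partitions follows \cite{CKR,LN}. The induction in Section 5 is modelled on Fefferman's induction on labels \cite{F1}, with graded subspaces as in \cite{CFIK}. Keystone squares come from \cite{Is,FIL}. One step in the proof of Theorem \ref{Th3} adapts the proof of Peetre's theorem in \cite{PW}.

\section{Preliminaries}

We fix $m\ge2$. Except in Subsection \ref{Counter}, we work in $\R^2$. We write $\|x\|$ for the maximum norm, $|x|$ for the Euclidean norm, $x_Q$ for the center of $Q$, $cQ$ for its concentric dilate, and $Q_r:=Q_r(0)$. Let $\cP_k$ be the space of polynomials of degree at most $k$, with $\cP_{-1}=\{0\}$. Put $\cP:=\cP_{m-1}$ and $D:=\dim\cP$, and let $|P|$ be a fixed norm on $\cP$. The Taylor polynomial of order $k$ at $x$ is denoted by $J^k_x$.

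Constants in $\lesssim$ and $\approx$ depend on $m$, on $C_\gamma$, and on the numerical parameters fixed in the relevant statement or section. They never depend on the set $E$ or on the normed spaces $X,Y$ used below.

\subsection{Weights and weighted Sobolev spaces}
Until Subsection \ref{Final} we assume \eqref{A1} for \emph{all} squares. This class of weights is invariant under translations and dilations. For $Q'\subset Q$ we have
$\ug_Q\le\ug_{Q'}\le C_\gamma(l(Q)/l(Q'))^2\ug_Q$. Put
\[
[F]_U:=\int_U\gamma|\nabla^mF|,\qquad [F]:=[F]_{\R^2},\qquad \|F\|_Q:=\sum_{j=0}^ml(Q)^{j-m}\int_Q\gamma|\nabla^jF|.
\]
If $P\in\cP$ and $\|x-x_Q\|\lesssim l(Q)$, then
\begin{equation}\label{poly}
\|P\|_Q\approx\ug_Q\sum_{j<m}l(Q)^{2-m+j}|\nabla^jP(x)|.
\end{equation}
Define $\pi_QF\in\cP$ by $\int_Q\partial^\alpha(F-\pi_QF)\,dx=0$ for $|\alpha|<m$. We use three standard inequalities.
\begin{itemize}
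\item[(S1)] If $Q\subset Q'$ and $l(Q')\lesssim l(Q)$, then $\|F-\pi_QF\|_{Q'}\lesssim[F]_{Q'}$. In particular, $\|F\|_Q\lesssim[F]$ when $F$ is supported in $Q$.
\item[(S2)] If $\|F\|_Q<\infty$, then $F\in C^{m-2}(Q)$, and $\ug_Q\,l(Q)^{2-m+j}\sup_Q|\nabla^jF|\lesssim\|F\|_Q$ for $j\le m-2$.
\item[(S3)] $\ug_Q\int_Q\gamma|\nabla^{m-1}F|^2\lesssim\|F\|_Q^2$.
\end{itemize}
Here (S2) is the embedding $W^2_1\subset C$ in the plane. Inequalities (S1) and (S3) follow from the Poincar\'e--Sobolev inequality for $A_1$-weights; see \cite{PR}.

\begin{Lm}\label{Stable}
Let $\ug_{Q_2}=1$, $Q=Q_r(x)\subset Q_2$ and $0\le k\le m-2$. Then
\[
r\fint_Q|\nabla^{m-1}G|\lesssim\|G\|_{Q_2},\qquad \|G-J_x^{k-1}G\|_Q\lesssim\ug_Q\,r^{2-m+k}\|G\|_{Q_2}.
\]
\end{Lm}

\begin{proof}
Let $\|G\|_{Q_2}=1$. The first bound follows from H\"older's inequality and (S3). By (S1), $\|G-\pi_QG\|_Q\lesssim1\lesssim\ug_Qr^{2-m+k}$. Apply (S2) to $G-\pi_QG$ on $Q$ and to $G$ on $Q_2$. The derivatives of order $j$ of $\pi_QG-J^{k-1}_xG$ at $x$ are then $O(r^{m-2-j})$ for $j<k$, and $O(1)$ for $k\le j\le m-2$. For $j=m-1$ they are $O(1/r)$ by the first bound. Now use \eqref{poly}.
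\end{proof}

\subsection{Some functional analysis background}
Auerbach's lemma and the Hahn--Banach theorem give the following facts. A seminorm on an $s$-dimensional space is equivalent, with constant $s$, to a sum of the moduli of at most $s$ functionals. A closed subspace of codimension $s$ in a normed space is the range of a projection of norm at most $1+2s$. An operator of rank $s$ defined on a subspace extends to the whole space with the same range, its norm growing by a factor of at most $s$.

For a finite-dimensional normed space $X$ and a subspace $Y$, a bar denotes reduction modulo $Y$.

\begin{Lm}\label{Duality}
Let $B$ be a finite-dimensional space with a norm given by a finite sum $\|b\|=\sum_i|\lambda_i(b)|$, $\lambda_i\in B^*$, and let $B_0\subset B$ be a subspace. On $B\otimes X$ use the norm $\sum_i|\lambda_i(b)|_X$. Suppose that for all $Y\subset X$ and all $b\in B\otimes X$ with $\bar b\in B_0\otimes(X/Y)$ there is $b'\in B_0\otimes X$ with $\bar b'=\bar b$ and $\|b'\|\le C\|b\|$. Then $B_0$ is the range of a projection of norm at most $2C$.
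\end{Lm}

\begin{proof}
Let $\mathcal T$ be the set of vectors $(t_j)$ for which there are a projection $\Pi$ onto $B_0$ and numbers $k_{ij}$ with
\[
\lambda_i\circ\Pi=\sum_jk_{ij}\lambda_j,\qquad\sum_i|k_{ij}|\le t_j.
\]
This set is nonempty and convex, and $\|\Pi\|\le\max_jt_j$. Suppose it misses the set $\{\max_j t_j<2C\}$. Separation gives $\rho_j\ge0$ with $\sum\rho_j=1$ and $\sum\rho_jt_j\ge2C$ on $\mathcal T$. Increase the $\rho_j$ slightly, so that they are positive and $\sum\rho_j<2$.

Take $X=B^*$ with the norm $|\lambda|_X=\min\{\sum\rho_j|k_j|:\lambda=\sum k_j\lambda_j\}$, and take $Y=B_0^\perp$. Then $B\otimes X$ is the space of operators on $B$, and the bar is restriction to $B_0$. The identity operator $b$ has $\|b\|\le\sum\rho_j<2$. The corresponding $b'$ is a projection onto $B_0$ with $\sum_i|\lambda_i\circ b'|_X<2C$. It gives a point of $\mathcal T$ with $\sum\rho_jt_j<2C$, a contradiction.
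\end{proof}

\subsection{Planar graphs}
We need the following theorem of Klein, Plotkin and Rao \cite{KPR}; see also \cite{FT}.

\begin{Prop}\label{KPR}
Consider a finite planar graph with nonnegative edge lengths $d_e$, and let $\Delta>0$. There is a random partition of the vertices into sets of diameter at most $\Delta$, in the path metric of the whole graph, which separates the ends of each edge $e$ with probability at most $Cd_e/\Delta$. The constant $C$ is absolute.
\end{Prop}

\section{Special families of squares}

The data of this section are:
\begin{itemize}
\item[(D.2.1)] a number $\Lambda\ge20$;
\item[(D.2.2)] a function $\delta:\R^2\to(0,1/\Lambda]$ which is $1$-Lipschitz for $\|\cdot\|$ and has $\inf\delta>0$.
\end{itemize}
No constant depends on $\delta$.

Let $\cW$ be the family of maximal dyadic squares with $100\,l(Q)\le\min_Q\delta$. Then $\delta\approx l(Q)$ on $5Q$, the sides of touching squares differ by a factor of at most $2$, and the squares $5Q$ have bounded overlap. Fix a smooth partition of unity $\theta_Q$ with $\operatorname{supp}\theta_Q\subset\frac32Q$ and $|\nabla^j\theta_Q|\lesssim l(Q)^{-j}$. Put
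\[
\cW_0:=\{Q\in\cW:5Q\cap Q_{5/4}\ne\emptyset\}.
\]
Two squares are \emph{adjacent}, written $Q\sim Q'$, if they share a segment. This graph is planar. Touching squares are at graph distance at most $2$. For $\cL\subset\cW$, let $\partial\cL$ consist of the squares of $\cL$ that are adjacent to a square outside $\cL$.

We select a finite \emph{net} $Z\subset Q_{3/2}$ one point at a time. Each new point minimizes $\delta$ among those $x\in Q_{3/2}$ with $\|x-z\|\ge\Lambda\delta(x)$ for all previously selected $z$. When the process stops,
\begin{equation}\label{net}
\|z-z'\|\ge\Lambda\max\{\delta(z),\delta(z')\}\quad(z\ne z'\text{ in }Z),\qquad \dist(x,Z)<\Lambda\delta(x)\quad(x\in Q_{3/2}).
\end{equation}
A square of $\cW$ that meets $Z$ is called a \emph{keystone}. Let $\Omega_z$ be the set of $x\in Q_{3/2}$ for which $z$ is a nearest point of $Z$ in the Euclidean metric. It is convex. By \eqref{net} and the Lipschitz condition,
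\begin{equation}\label{cell}
\delta(x)\approx\delta(z)+|x-z|,\qquad x\in\Omega_z.
\end{equation}

\begin{Lm}\label{Base}
Let $\cL\subset\cW_0$, let $0\le k\le m-2$, and put $\omega_Q:=\ug_Ql(Q)^{2-m+k}$. Let $\cL^*$ consist of $\partial\cL$ and the keystones in $\cL$. There are a partition of $\cL$ into classes $\cL^i$ and points $y_i$ such that $\|y_i-x_Q\|\lesssim l(Q)$ for $Q\in\cL^i$, and
\[
\sum_i\sum_{Q\in\partial\cL^i}\omega_Q\lesssim\sum_{R\in\cL^*}\omega_R.
\]
\end{Lm}

\begin{proof}
Join a generic point of $Q\in\cL$ to a nearest point of $Z$. The segment has length $\lesssim l(Q)$, passes through a chain of adjacent squares, and ends in a keystone. Hence it meets a square of $\cL^*$. Thus, for some constant $c$, every $Q\in\cL$ has a center of a square of $\cL^*$ within distance $c\,l(Q)$ of $x_Q$.

List these centers as $y_1,y_2,\dots$, always taking next a center farthest from those already listed. Put $s_i:=\dist(y_i,\{y_1,\dots,y_{i-1}\})$. Assign $Q$ to $\cL^i$, where $i$ is the least index with $\|y_i-x_Q\|\le(c+1)l(Q)$. If $i>1$, then $s_i>l(Q)$, because every center lies within $s_i$ of $\{y_1,\dots,y_{i-1}\}$.

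Suppose that $Q\in\cL^i$ is adjacent to $Q'\in\cL^j$ with $j<i$. Then $l(Q)<s_i\le\|y_i-y_j\|\lesssim l(Q)$. So each $i$ arises from boundedly many such pairs. The square $R\in\cL^*$ centered at $y_i$ lies in a bounded dilate of $Q$. Since $2-m+k\le0$, we get $\omega_{Q'}\approx\omega_Q\lesssim\omega_R$. Summing over $i$ gives the estimate.
\end{proof}

\section{Analysis of discrete functionals}

We keep the data of Section 2 and add:
\begin{itemize}
\item[(D.3.1)] linear maps $A_Q:\cP\to\R^{2D}$, $Q\in\cW_0$, and the seminorms $n_Q(P):=|A_QP|$;
\item[(D.3.2)] a number $M_0$ such that $n_Q\le M_0\|\cdot\|_Q$ for all $Q\in\cW_0$, and
\begin{equation}\label{pin}
\|P\|_K\le M_0\,n_K(P)\quad\text{for all keystones }K\in\cW_0\text{ and all }P\in\cP_{m-2}.
\end{equation}
\end{itemize}
A seminorm $s$ on $\cP$ is extended to $\cP\otimes X$ by $s(P):=\sup\{s(\xi P):\xi\in X^*,\ |\xi|\le1\}$. This preserves \eqref{poly} and \eqref{pin}. An $X$-valued \emph{field} is a family $P=(P_Q)_{Q\in\cW}$ in $\cP\otimes X$ that vanishes outside $\cW_0$. For a field we put
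\[
\rho_{QQ'}:=\|P_Q-P_{Q'}\|_Q,\qquad\cE(P):=\sum_{Q\sim Q'}\rho_{QQ'},\qquad\cN(P):=\sum_{Q\in\cW_0}n_Q(P_Q).
\]

\begin{Th}\label{Discrete}
There is a linear map $\Psi$ which takes a scalar field $P$ and vectors $d_Q\in\R^{2D}$, $Q\in\cW_0$, to a scalar field $\varphi$ with
\[
\cE(\varphi)+\cN(\varphi)\lesssim\cE(P)+\sum_Q|d_Q|,
\]
and such that $\varphi=P$ whenever $d_Q=A_QP_Q$ for all $Q$.
\end{Th}

Fix $Y\subset X$. For an $X$-valued field put $\cJ(P):=\cE(P)+\cN(\bar P)$. We say that $P$ has \emph{type} $(k,r)$ if, for every $Q$, the degree of $\bar P_Q$ is at most $k$ and the vectors $\partial^\alpha\bar P_Q$, $|\alpha|=k$, span a space of dimension at most $r$. For such a field put
\[
\lambda_Q:=\max_{|\alpha|=k}|\partial^\alpha\bar P_Q|,\qquad\omega_Q:=\ug_Q\,l(Q)^{2-m+k}.
\]
By \eqref{poly}, $\omega_Q|\lambda_Q-\lambda_{Q'}|\lesssim\rho_{QQ'}$ for adjacent squares.

\subsection{A Hardy-type inequality}
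The sum $\sum\omega_Q\lambda_Q$ is in general not controlled by $\cJ(P)$. It is controlled on the squares where the terms of lower degree dominate.

\begin{Lm}\label{Hardy}
There is a constant $C_0$ such that, for every field of type $(k,r)$, the family $\mathcal B:=\{Q:\|\bar P_Q\|_Q>C_0\omega_Q\lambda_Q\}$ satisfies
$\sum_{Q\in\mathcal B}\omega_Q\lambda_Q\lesssim\cJ(P)$.
\end{Lm}

\begin{proof}
\textit{Step 1.} Fix $z\in Z$ and a generic unit vector $e$. Follow the ray $z+te$ while it stays in $\Omega_z$. Let $Q(t)\in\cW$ contain $z+te$, let $s:=\delta(z)+t$, and put
\[
w(t):=\ug_{Q_s(z)}s^{1-m+k},\qquad u(t):=\sum_{j<k}s^{j-k+1}|\nabla^j\bar P_{Q(t)}(z)|,\qquad v(t):=\lambda_{Q(t)}.
\]
By \eqref{cell} and \eqref{poly}, $\omega_{Q(t)}\approx ws$ and $\|\bar P_{Q(t)}\|_{Q(t)}\approx w(u+sv)$.

The first square $K$ on the ray is a keystone. If $\bar P_K\neq0$, apply \eqref{pin} to $J^{k-1}_z\bar P_K$ and use $n_K\le M_0\|\cdot\|_K$ for the remaining part of $\bar P_K$. At the start of the ray this gives $wu\le C_1n_K(\bar P_K)+C_1wsv$, with a constant $C_1\ge1$.

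Consider $f:=w\,(u-C_1sv)_+$. The function $w$ is nonincreasing, since $k\le m-1$. Inside one square $u$ is nonincreasing and $v$ is constant. Hence $f$ decreases there at a rate of at least $wv$ as long as $u>C_1sv$. When the ray passes from $Q$ to $Q'$, the function $f$ grows by at most $C\rho_{QQ'}$. Therefore
\begin{equation}\label{ray}
\int wv\,\mathbf 1_{\{u>C_1sv\}}\,dt\lesssim n_K(\bar P_K)+\sum_{\text{crossings}}\rho_{QQ'}.
\end{equation}

\textit{Step 2.} Integrate \eqref{ray} over $e$ and sum over $z$. If $C_0$ is large, then $u>C_1sv$ on the squares of $\mathcal B$. Since $dt\,de\ge dx/s$, the left side is $\gtrsim\sum_{\mathcal B}\omega_Q\lambda_Q$.

On the right side, consider the common segment $\sigma$ of $Q\sim Q'$. By \eqref{net}, at most one point of $Z$ is within $l(Q)$ of $\sigma$. Any other $z$ sees $\sigma\cap\Omega_z$ under an angle at most $\mathcal H^1(\sigma\cap\Omega_z)/l(Q)$. Thus the total angle of all rays that cross $\sigma$ is bounded, and the right side is $\lesssim\cJ(P)$.
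\end{proof}

\subsection{Elimination}

\begin{Lm}\label{Elim}
Let $P$ have type $(k,r)$ with $r\ge1$. There is an $X$-valued field $\varphi$ such that $\cE(\varphi)+\cN(\varphi)\lesssim\cJ(P)$ and $P-\varphi$ has type $(k,r-1)$.
\end{Lm}

\begin{proof}
Let $\mathcal G:=\{Q\notin\mathcal B:\bar P_Q\ne0\}$. On $\mathcal G$ we have $\lambda_Q>0$. Call a partition of $\mathcal G$ into parts $\mathcal A$ \emph{cheap} if
\[
\sum_{\mathcal A}\sum_{Q\in\partial\mathcal A}\omega_Q\lambda_Q\lesssim\cJ(P).
\]
We construct a cheap partition and refine it twice.

\textit{Step 1.} For $\tau\in[0,1]$ put $\cL_j:=\{Q\in\mathcal G:2^{j+\tau}\le\lambda_Q<2^{j+1+\tau}\}$, $j\in\mathbb Z$. Let $Q\in\mathcal G$ and $Q'\sim Q$. If $Q'\notin\mathcal G$, then $\omega_Q\lambda_Q\lesssim\omega_{Q'}\lambda_{Q'}+\rho_{QQ'}$, where either $Q'\in\mathcal B$ or $\lambda_{Q'}=0$. These pairs are handled by Lemma \ref{Hardy}. If $Q'\in\mathcal G$, the set of $\tau$ that separate $Q$ from $Q'$ has measure $\lesssim|\lambda_Q-\lambda_{Q'}|/\lambda_Q$. Hence $\{\cL_j\}$ is cheap for some $\tau$.

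\textit{Step 2.} If $k\le m-2$, split each $\cL_j$ by Lemma \ref{Base}. The new partition is cheap, because \eqref{pin} gives $\omega_K\lambda_K\lesssim n_K(\bar P_K)$ for keystones. Each class now has a base point $y$. If $k=m-1$, keep the classes $\cL_j$ and take any $y$. In both cases put
\[
U_Q^\alpha:=\partial^\alpha P_Q(y)\in X,\qquad|\alpha|=k.
\]
Then $\bar U^\alpha_Q=\partial^\alpha\bar P_Q$. For adjacent squares of one class, \eqref{poly} gives
\[
d_{QQ'}:=\max_\alpha|U_Q^\alpha-U^\alpha_{Q'}|\lesssim\rho_{QQ'}/\omega_Q.
\]
Apply Proposition \ref{KPR} to the graph induced on each class, with these lengths and with $\Delta=2^{j-2}$ if the class lies in $\cL_j$. The expected additional cost is $\lesssim\cE(P)$. So some outcome is a cheap partition, and we fix it.

\textit{Step 3.} In each part $\mathcal A$ choose a square $R$ and put $\lambda:=\lambda_R$. Choose $\alpha$, a functional $\xi\in(X/Y)^*$ of norm one, and $y_0\in Y$ such that $\xi(\bar U_R^\alpha)=|U_R^\alpha-y_0|=\lambda$. For $Q\in\mathcal A$ define
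\[
a_Q:=\xi\bar P_Q\in\cP,\qquad h_Q:=\frac{U^\alpha_Q-y_0}{\xi(\bar U_Q^\alpha)}\in X,\qquad\varphi_Q:=a_Q\,h_Q.
\]
Since $|U^\alpha_Q-U_R^\alpha|\le\lambda/4$, we have $|h_Q|\le2$, and $|h_Q-h_{Q'}|\lesssim d_{QQ'}/\lambda$ for adjacent squares of $\mathcal A$. Also $\|a_Q\|_Q\lesssim\omega_Q\lambda$, because $Q\notin\mathcal B$. Consequently, inside $\mathcal A$,
\[
\|\varphi_Q-\varphi_{Q'}\|_Q\lesssim\rho_{QQ'},\qquad n_Q(\varphi_Q)\le2n_Q(\bar P_Q).
\]

For $Q\in\mathcal B$, take the homogeneous part of degree $k$ of $\bar P_Q$ about $x_Q$, and obtain $\varphi_Q$ by lifting each coefficient to $X$ with the same norm. On all other squares put $\varphi_Q:=0$. Then $\|\varphi_Q\|_Q\lesssim\omega_Q\lambda_Q$ for every $Q$. So the remaining terms of $\cE(\varphi)+\cN(\varphi)$ are controlled by cheapness and by Lemma \ref{Hardy}.

Finally, the degree of $\bar P_Q-\bar\varphi_Q$ is less than $k$ outside $\mathcal G$. On $\mathcal A$ its derivatives of order $k$ are
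\[
\bar U_Q^\beta-\frac{\xi(\bar U^\beta_Q)}{\xi(\bar U_Q^\alpha)}\,\bar U_Q^\alpha .
\]
They lie in the intersection of the old span with $\ker\xi$, which is a proper subspace of that span.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Discrete}]
Every field has type $(m-1,m)$, and a field of type $(k,0)$ with $k\geq 1$ has type $(k-1,k)$. After $D$ applications of Lemma \ref{Elim} we obtain a field $\varphi$ with $\bar\varphi=\bar P$ and $\cE(\varphi)+\cN(\varphi)\lesssim\cJ(P)$.

Let $B$ be the space of scalar pairs $(P,d)$ with the norm $\cE(P)+\sum|d_Q|$, and let $B_0:=\{(P,AP)\}$. Replace each term of the norm by a sum of the moduli of at most $2D$ functionals. This changes the scalar and the $X$-valued norms by bounded factors. If an $X$-valued pair satisfies $\bar d=A\bar P$, then $\cJ(P)\lesssim\|(P,d)\|$, and $(\varphi,A\varphi)$ is congruent to $(P,d)$ modulo $Y$. Lemma \ref{Duality} gives a bounded projection onto $B_0$. Its first component is $\Psi$.
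\end{proof}

\section{Local projections}

The data of this section are:
\begin{itemize}
\item[(D.4.1)] a finite set $E\subset\R^2$;
\item[(D.4.2)] numbers $M\ge3$ and $\Lambda\ge20$.
\end{itemize}
Let $L$ be the space of compactly supported functions in $W^m_1(\R^2,\gamma)$, with the norm $[\,\cdot\,]$. Let $L(Q)$ consist of those supported in $Q$, and put $I:=\{F\in L:F|_E=0\}$.

\begin{Def}
We denote by $\fp(Q)$ the infimum of the norms of linear maps $L(Q)\to I$ that fix every element of $I\cap L(Q)$.
\end{Def}

Our aim is to bound $\fp(Q)$ independently of $E$. This quantity increases with $Q$. It is unchanged when $E$, $\gamma$ and $Q$ are translated or dilated together. It is at most $3$ if $Q$ contains at most one point of $E$. Put
\[
\delta_M(x):=\sup\{r:\fp(Q_r(x))\le M\},\qquad\delta:=\min\{\delta_M,1/\Lambda\}.
\]
Then $\delta$ satisfies (D.2.2), and we use the family $\cW$ and the net $Z$ built from it. By construction, $\fp(5Q)\le M$ for $Q\in\cW$. For a keystone $K$ containing $z\in Z$ put $K^*:=Q_{\Lambda\delta(z)/3}(z)$. For all other squares put $Q^*:=5Q$. By \eqref{net}, the squares $Q^*$ have bounded overlap.

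For an arbitrary square $Q$, define the local trace seminorm
\[
N_Q(F):=\inf\{\|G\|_Q:G=F\text{ on }E\cap Q\}.
\]
It vanishes exactly when $F=0$ on $E\cap Q$. Also $N_Q(gF)\lesssim\sup_Q|g|\,N_Q(F)$ for $g\in\cP$. Choose an Auerbach basis of $\cP$ modulo the kernel of $N_Q$. Extend its coordinate functionals by the Hahn--Banach theorem, and pick a nearly optimal $G$ for each basis vector. This gives linear maps $A'_Q:W^m_1(Q,\gamma)\to\R^D$ and $R_Q:\cP\to W_1^m(Q,\gamma)$ such that
\begin{equation}\label{local}
|A'_QF|\lesssim N_Q(F),\qquad R_QP=P\text{ on }E\cap Q,\qquad\|R_QP\|_Q\approx N_Q(P)\approx|A'_QP|.
\end{equation}

\subsection{Gluing}

\begin{Prop}\label{Glue}
Suppose that for each keystone $K\in\cW_0$ we are given a seminorm $\nu_K\le\|\cdot\|_K$ on $\cP$ with
\begin{equation}\label{pin2}
\|P\|_K\le M_1\bigl(N_{K^*}(P)+\nu_K(P)\bigr),\qquad P\in\cP_{m-2}.
\end{equation}
Then there is a linear map $\Pi:L(Q_{5/4})\to I$ that fixes $I\cap L(Q_{5/4})$ and satisfies
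\[
[\Pi F]\lesssim[F]+\sum_K\nu_K(\pi_KF).
\]
\end{Prop}

\begin{proof}
Put $\nu_Q:=0$ for the other squares. Choose $A''_Q:\cP\to\R^D$ with $|A''_QP|\approx\nu_Q(P)$. The maps $A_Q:=(A'_{Q^*},A''_Q)$ satisfy (D.3.2). Given $F$, put
\[
P_Q:=\pi_QF,\qquad d_Q:=\bigl(A'_{Q^*}(\pi_QF-F),\,A''_Q\pi_QF\bigr),\qquad\varphi:=\Psi(P,d).
\]
By (S1) and Theorem \ref{Discrete}, $\cE(\varphi)+\cN(\varphi)\lesssim[F]+\sum\nu_K(\pi_KF)$. Choose $\Pi_Q:L(5Q)\to I$ of norm at most $2M$ that fix $I\cap L(5Q)$, and define
\[
\Pi F:=\sum_{Q\in\cW_0}\theta_Q(\varphi_Q-R_{Q^*}\varphi_Q)+\sum_{Q\in\cW_0}\Pi_Q\bigl(\theta_Q(F-\pi_QF+R_{Q^*}\varphi_Q)\bigr).
\]
Every term belongs to $I$. On a square $Q$ we have $\sum\theta_{Q'}\varphi_{Q'}=\varphi_Q+\sum\theta_{Q'}(\varphi_{Q'}-\varphi_Q)$, so $[\sum\theta_Q\varphi_Q]\lesssim\cE(\varphi)$. The other terms are estimated by \eqref{local} and (S1).

If $F\in I$, then $A'_{Q^*}F=0$, and hence $\varphi_Q=\pi_QF$. The argument of each $\Pi_Q$ then lies in $I$. Therefore $\Pi F=\sum\theta_QF=F$.
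\end{proof}

\begin{Prop}\label{Few}
The number $\fp(Q_1)$ is bounded in terms of $m$, $C_\gamma$, $M$, $\Lambda$ and $\#Z$.
\end{Prop}

\begin{proof}
Apply Proposition \ref{Glue} with $\nu_K=\|\cdot\|_K$. The map $\Pi$ is bounded on the closed subspace $L'\subset L(Q_{5/4})$ on which all $\pi_KF$ vanish. Its codimension is at most $4D\#Z$. Let $\Pi'$ be a projection onto $L'$ with controlled norm. The operator $\operatorname{Id}-\Pi\Pi'$ from $I\cap L(Q_{5/4})$ to $I$ vanishes on $I\cap L'$, so its rank is at most $4D\#Z$. Extend it to $L(Q_{5/4})$ with the same range, and add $\Pi\Pi'$.
\end{proof}

\subsection{Division}
In this subsection $(x_1,x_2)$ is any orthonormal coordinate system. The squares keep their orientation. Let $1\le k\le m-2$, and put
\[
\mathcal R_k:=\{P\in\cP:\partial_2^kP=0\},\qquad\dist_Q(P,\mathcal R_k):=\inf_{P'\in\mathcal R_k}\|P-P'\|_Q.
\]

\begin{Prop}\label{Divide}
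For each $M_2\ge1$ there is $\eps>0$ with the following property. Suppose that $\ug_{Q_2}=1$, $\|a-x_2^k\|_{Q_2}\le\eps$, and
\begin{equation}\label{low}
|\nabla^ja(x_Q)|\le M_2\,l(Q)^{k-j},\qquad j<k,\quad Q\in\cW_0.
\end{equation}
Then there is a linear map $F\mapsto H$ from $L(Q_1)$ to $C_0^\infty(Q_{5/4})$ such that
\[
[Ha]+\sum_{Q\in\cW_0}\dist_Q\bigl(\pi_Q(F-Ha),\mathcal R_k\bigr)\lesssim[F].
\]
\end{Prop}

\begin{proof}
\textit{Step 1.} Put $\varkappa:=m-1-k\ge1$. Fix $Q\in\cW_0$, and write $l:=l(Q)$ and $\mathfrak a_Q:=\fint_Q|\nabla^{m-1}a|$. By (S2), \eqref{low} and Lemma \ref{Stable}, on $5Q$ we have
\[
|\nabla^j(a-x_2^k)|\lesssim\eps\quad(j\le m-2),\qquad|\nabla^ja|\lesssim l^{k-j}\quad(j<k).
\]
Moreover, $l\mathfrak a_Q\lesssim\eps$ and $\|a\|_Q\lesssim\ug_Ql^{2-m+k}$.

For $h\in\cP_\varkappa$ and $0\le j\le\varkappa$ put
\[
H_j:=\sup_Q|\nabla^jh|,\qquad b_j:=\max_{|\beta|=j}\Bigl|\fint_Q\partial^\beta\partial_2^k(ha)\Bigr|,
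\]
and let $H_{\varkappa+1}:=0$. Expand $\partial^\beta\partial_2^k(ha)$ by the Leibniz rule. The terms with exactly $k$ derivatives on $a$ add up to a positive multiple of $\partial^\beta h$, with an error $O(\eps H_j)$. Those with fewer derivatives on $a$ are $O(lH_{j+1})$. Estimating the remaining terms directly, we get
\begin{equation}\label{tri}
H_j\lesssim b_j+lH_{j+1}+\eps\sum_{i\le j}H_i+\mathbf 1_{\{j=\varkappa\}}\mathfrak a_QH_0.
\end{equation}
Multiply the $j$th inequality by $l^j$, substitute downwards from $j=\varkappa$, and absorb the terms containing $\eps$. Then do the same again, now multiplying only the last inequality, by $l$. For small $\eps$ this gives
\begin{equation}\label{two}
\sum_jl^jH_j\lesssim\sum_jl^jb_j,\qquad\sum_{j<\varkappa}H_j+lH_\varkappa\lesssim\sum_{j<\varkappa}b_j+lb_\varkappa.
\end{equation}

\textit{Step 2.} The condition $\pi_QG\in\mathcal R_k$ means that $\fint_Q\partial^\beta\partial_2^kG=0$ for $|\beta|\le\varkappa$. These are $\dim\cP_\varkappa$ equations. By \eqref{two}, there is a unique $h_Q\in\cP_\varkappa$ with $\pi_Q(F-h_Qa)\in\mathcal R_k$. It is linear in $F$ and vanishes if $Q\cap Q_1=\emptyset$. Put $h_Q:=0$ outside $\cW_0$.

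For $h=h_Q$ we have $b_j\lesssim\fint_Q|\nabla^{j+k}F|$. By (S1), (S2), Lemma \ref{Stable}, \eqref{two} and \eqref{tri},
\[
H_j\lesssim[F]\quad(j<\varkappa),\qquad H_\varkappa\lesssim\fint_Q|\nabla^{m-1}F|+[F](1+\mathfrak a_Q).
\]
Now $[h_Qa]_{5Q}\lesssim\sum_jH_j\int_{5Q}\gamma|\nabla^{m-j}a|$. We sum this over $Q$. For $j<\varkappa$ the sum is $\lesssim[F]$. For $j=\varkappa$ we use the Cauchy--Schwarz inequality and the bound $(\fint_Q|g|)^2\int_{5Q}\gamma\lesssim\int_Q\gamma|g|^2$. By (S2) and (S3), the functions $\nabla^{k+1}a$, $\nabla^{m-1}a$ and $\nabla^{m-1}F/[F]$ are bounded in $L_2(Q_2,\gamma)$. Hence
\begin{equation}\label{sumh}
\sum_Q[h_Qa]_{5Q}\lesssim[F].
\end{equation}

\textit{Step 3.} Put $H:=\sum\theta_Qh_Q$. Let $Q'$ touch $Q\in\cW_0$, and let $G:=h_{Q'}a-F$. The averages $b_j$ for $h_{Q'}-h_Q$ on $Q$ are the corresponding averages of the derivatives of $G-\pi_{Q'}G$. The first inequality in \eqref{two} and (S1) give
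\[
\|(h_{Q'}-h_Q)a\|_Q\lesssim\ug_Ql^{2-m+k}\sum_jl^jb_j\lesssim[h_{Q'}a]_{5Q'}+[F]_{5Q'}.
\]
By \eqref{sumh}, $\sum_Q\|(H-h_Q)a\|_Q\lesssim[F]$. Both required estimates follow from this and \eqref{sumh}.
\end{proof}

\section{Proofs of the main results}

In the first two subsections $m$ and $C_\gamma$ are fixed, while $E$ and $\gamma$ vary.

\subsection{Thin subspaces}
Let $V\subset\cP_{m-2}$ be a subspace. It is \emph{graded} if it is spanned by homogeneous polynomials. Let $\ini_xV$ be the span of the lowest nonzero homogeneous parts of $P(x+\cdot)$, $P\in V$. This is a graded subspace. It is the limit in the Grassmannian of $V_{x,r}:=\{P(x+r\,\cdot):P\in V\}$ as $r\to0$. Put
\[
\ind V:=\sum_{j=0}^{m-2}\dim(V\cap\cP_j).
\]
The index is upper semicontinuous and invariant under translations and dilations. We have $\dim(\ini_xV\cap\cP_j)=\dim J^j_xV$ and $J_x^jV\supset V\cap\cP_j$. Therefore
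\begin{equation}\label{index}
\ind(\ini_xV)\ge\ind V,\quad\text{with equality only if }V_{x,1}\text{ is graded.}
\end{equation}

\begin{Def}
A subspace $V$ is $\eps$-thin on $Q$ if $N_Q(P)\le\eps\|P\|_Q$ for all $P\in V$. A graded subspace $V$ is tame if there are $\eps,M>0$ such that $\fp(Q_1)\le M$ for all $E$ and $\gamma$ for which $V$ is $\eps$-thin on $Q_2$.
\end{Def}

\begin{Lm}\label{Compact}
Let $\mathcal K$ be a compact set of triples $(V,x,y)$ with $x,y\in Q_{3/2}$. Suppose that for each triple at least one of $\ini_xV$ and $\ini_yV$ is tame. Then there are $\eps,\eta,M>0$ such that
\[
\min\{\fp(Q_\eta(x)),\fp(Q_\eta(y))\}\le M
\]
whenever $(V,x,y)\in\mathcal K$ and $V$ is $\eps$-thin on $Q_2$.
\end{Lm}

\begin{proof}
Since $N_Q\le\|\cdot\|_Q$, a subspace at distance $t$ from one that is $\eps$-thin on $Q_2$ is $C(\eps+t)$-thin on $Q_2$. Suppose that $\ini_xV$ is tame, with constants $\eps',M'$. Fix $r\le1/4$ so small that $V_{x,r}$ is much closer than $\eps'$ to $\ini_xV$. The same then holds for $V'_{x,r}$ if $V'$ is near $V$.

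If such a $V'$ is $\eps$-thin on $Q_2$, then it is $C_r\eps$-thin on $Q_{2r}(x)$. Rescale this square to $Q_2$. For small $\eps$, the space $\ini_xV$ is $\eps'$-thin for the rescaled data. Hence $\fp(Q_r(x))\le M'$, and so $\fp(Q_{r/2}(x'))\le M'$ for $x'$ near $x$. This proves the assertion in a neighborhood of each triple. Now take a finite subcover.
\end{proof}

\subsection{The induction}

\begin{Th}\label{Tame}
Every graded subspace $V\subset\cP_{m-2}$ is tame. In particular, taking $V=\{0\}$, we have $\fp(Q)\le C(m,C_\gamma)$ for every finite set $E$ and every square $Q$.
\end{Th}

\begin{proof}
We use descending induction on $\ind V$. For each value of the index we treat Cases 1 and 2 before Case 3. Assume that $V$ is $\eps$-thin on $Q_2$, with $\eps\le1$ to be chosen, and normalize $\ug_{Q_2}=1$. Call $V$ an \emph{ideal} if $x_i(V\cap\cP_{m-3})\subset V$ for $i=1,2$.

\medskip
\textit{Case 1: $V$ is not an ideal.} There is a homogeneous $P\in V\cap\cP_{m-3}$ with $x_iP\notin V$. The graded space $V+\R x_iP$ has a larger index and is $C_V\eps$-thin. So $V$ is tame.

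\medskip
\textit{Case 2: $V$ is an ideal and is invariant under some directional derivative.} Choose orthonormal coordinates in which this derivative is $\partial_1$. Being graded and invariant under $x_1\partial_1$, the space $V$ is spanned by monomials. If it contains $x_1^ix_2^j$, it contains $x_2^j$. Hence
\[
V=x_2^k\cP_{m-2-k}\quad\text{for some }0\le k\le m-1.
\]
If $k=0$ and $\eps$ is small, then $E\cap Q_2=\emptyset$ by (S2), and $\fp(Q_1)\le1$. We next treat $1\le k\le m-2$.

\textit{Step 1.} There is a function $a$ vanishing on $E\cap Q_2$ with $\|a-x_2^k\|_{Q_2}\lesssim\eps$. For $Q_{2r}(x)\subset Q_2$ put
\[
\beta_{x,r}:=r^{-k}(J_x^{k-1}a)(x+r\,\cdot)\in\cP_{k-1}.
\]
Apply Lemma \ref{Stable} to $a-x_2^k$ on $Q_{2r}(x)$. After rescaling $Q_{2r}(x)$ to $Q_2$ and normalizing the weight again, it gives
\begin{equation}\label{alpha}
N_{Q_2}(x_2^k+\beta_{x,r})\lesssim\eps.
\end{equation}
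In particular $N_{Q_2}(\beta_{x,r})\lesssim1$, so the space $\beta_{x,r}\cP_{m-1-k}$ is $C/|\beta_{x,r}|$-thin for the rescaled data.

The spaces $\beta\cP_{m-1-k}$, $0\ne\beta\in\cP_{k-1}$, form a compact family, and their indices exceed $\ind V$. By \eqref{index}, Lemma \ref{Compact} applies to them with $x=y=0$. So there are $\eta',M',C_1$, independent of $\eps$, such that
\begin{equation}\label{beta}
\fp(Q_{\eta'r}(x))>M'\quad\Longrightarrow\quad|\beta_{x,r}|\le C_1.
\end{equation}

\textit{Step 2.} Consider the spaces
\[
(x_2^k+\beta)\cP_{m-2-k}\oplus\R P,\qquad\beta\in\cP_{k-1},\ |\beta|\le C_1,\quad P\in\mathcal R_k\cap\cP_{m-2},\ |P|=1.
\]
The sum is direct, because $x_2^k+\beta$ is monic of degree $k$ in $x_2$. This family is also compact, and its indices exceed $\ind V$. Combine Lemma \ref{Compact} with \eqref{alpha} and \eqref{beta}. We obtain $\eta\le\eta'$, $M\ge\max\{M',3\}$ and $c>0$ such that, for all small $\eps$,
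\begin{equation}\label{thick}
\fp(Q_{\eta r}(x))>M\quad\Longrightarrow\quad N_{Q_{2r}(x)}(P)\ge c\|P\|_{Q_{2r}(x)}\ \text{ for all }P\in\mathcal R_k\cap\cP_{m-2}.
\end{equation}

\textit{Step 3.} We use Section 4 with this $M$ and with $\Lambda:=\max\{20,12/\eta\}$. Let $x\in Q_{3/2}$ and $r:=\Lambda\delta(x)/6$. If $\delta(x)<1/\Lambda$, then $\fp(Q_{\eta r}(x))>M$, so \eqref{beta} and \eqref{thick} apply. If $\delta(x)=1/\Lambda$, then $r=1/6$ and $|\beta_{x,r}|\lesssim1$. Thus \eqref{low} holds with $M_2$ independent of $\eps$. For small $\eps$, Proposition \ref{Divide} provides the map $F\mapsto H$.

Let $K$ be a keystone containing $z\in Z$. If $\delta(z)<1/\Lambda$, put $\nu_K:=\dist_K(\cdot,\mathcal R_k)$. Then \eqref{pin2} follows from \eqref{thick}. Indeed, expand $P\in\cP_{m-2}$ about $z$ and delete the monomials of degree at least $k$ in the second variable; this changes $P$ by $O(\nu_K(P))$ in the norm $\|\cdot\|_K$. If $\delta(z)=1/\Lambda$, put $\nu_K:=\|\cdot\|_K$. By \eqref{net} there are boundedly many keystones of this kind, and for them $\|\pi_KG\|_K\lesssim[G]$ whenever $G\in L(Q_{5/4})$.

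Let $\Pi$ be given by Proposition \ref{Glue}. Since $Ha\in I$, the map
\[
F\mapsto Ha+\Pi(F-Ha)
\]
sends $L(Q_1)$ to $I$ and fixes $I\cap L(Q_1)$. Its norm is bounded by Propositions \ref{Glue} and \ref{Divide}.

If $k=m-1$, then $V=\{0\}$. Lemma \ref{Compact}, applied to all lines in $\cP_{m-2}$, gives \eqref{thick} for every $P\in\cP_{m-2}$. Step 3 then works with $H=0$, and with $\nu_K=0$ when $\delta(z)<1/\Lambda$.

\medskip
\textit{Case 3: $V$ is not invariant under any directional derivative.} We use the following observation. If $V'$ and $V'_{e,1}$ are both graded and $e\ne0$, then $V'$ is invariant under $x\cdot\nabla$ and $(x-e)\cdot\nabla$, hence under $\partial_e$. We shall find $M\ge3$ and $C_2$ such that
\begin{equation}\label{chain}
\|x-y\|\le C_2\max\{\delta_M(x),\delta_M(y)\},\qquad x,y\in Q_{3/2}.
\end{equation}
This suffices. Indeed, for $\Lambda>\max\{C_2,20\}$, it follows from \eqref{net} and \eqref{chain} that at most one $z\in Z$ has $\delta(z)<1/\Lambda$. The other points of $Z$ are $1$-separated, and Proposition \ref{Few} applies.

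\textit{Step 1.} Consider the compact set of triples $(V',0,e)$, where $V'\subset\cP_{m-2}$, $\dim V'=\dim V$, $\ind V'\ge\ind V$ and $\|e\|=1$. If $\ini_0V'$ or $\ini_eV'$ has index larger than $\ind V$, it is tame. Otherwise, by \eqref{index} and the observation, $V'=\ini_0V'$ has index $\ind V$ and falls under Case 1 or Case 2. So Lemma \ref{Compact} applies. Denote its constants by $\eps',\eta',M'$.

\textit{Step 2.} Let $\eps\le t\le1/4$, where $t$ is small, and let $x\in Q_t$. For $p\in V$, the function $a_p:=p-R_{Q_2}p$ vanishes on $E\cap Q_2$, and $\|a_p-p(\cdot-x)\|_{Q_2}\lesssim t|p|$. Fix a projection $\operatorname{pr}:\cP_{m-2}\to V$ that preserves each homogeneous degree. The map
\[
\Theta p:=\operatorname{pr}\bigl((J_x^{m-2}a_p)(x+\cdot)\bigr)
\]
is within $O(t)$ of the identity of $V$. Put $g_p:=a_{\Theta^{-1}p}-p(\cdot-x)$. Then $\|g_p\|_{Q_2}\lesssim t|p|$, and $\operatorname{pr}$ annihilates $(J^j_xg_p)(x+\cdot)$ for every $j\le m-2$.

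Write $p=\sum_kp_k$ with $p_k$ homogeneous of degree $k$, and put
\[
p':=p(\cdot-x)+\sum_kJ_x^{k-1}g_{p_k}.
\]
The polynomials $p'$ form a space of dimension $\dim V$ and index at least $\ind V$. Moreover, $\operatorname{pr}(p'(x+\cdot))=p$. By Lemma \ref{Stable} and \eqref{poly}, for $Q=Q_{2r}(x)\subset Q_2$,
\[
N_Q(p')\le\|a_{\Theta^{-1}p}-p'\|_Q\lesssim t\,\ug_Q\sum_kr^{2-m+k}|p_k|\lesssim t\|p'\|_Q.
\]
Fix $t$ so small that this space is $\eps'$-thin on all such squares. For $y\in Q_t$, $y\ne x$, take $r=\|x-y\|$, rescale, and use Step 1. We get $\max\{\delta_{M'}(x),\delta_{M'}(y)\}\ge\eta'\|x-y\|$.

\textit{Step 3.} For $x\ne0$ the space $\ini_xV$ has index larger than $\ind V$, by \eqref{index} and the observation. Apply Lemma \ref{Compact} to the triples $(V,x,x)$ with $x\in Q_{3/2}$ and $\|x\|\ge t$. For small $\eps$ and large $M$, it bounds $\delta_M$ from below at these points. Together with Step 2 this proves \eqref{chain}.
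\end{proof}

\subsection{Extension from finite and closed sets}\label{Final}
We return to $\gamma\in A_1^{\rm loc}(\R^2)$, and write $W:=W_1^m(\R^2,\gamma)$ and $BV:=BV^m(\R^2,\gamma)$.

\begin{proof}[Proof of Theorem \ref{Th1}]
Let $l(Q)=1/3$. Extend $\gamma$ from $3Q$ to the plane by repeated reflections. The new weight satisfies \eqref{A1} for all squares, with a comparable constant. Add to $E$ a fixed $m\times m$ grid in $3Q\setminus Q$. This does not change $I\cap L(Q)$. By (S1) and (S2), every $G$ that vanishes on the grid satisfies $\|G\|_{3Q}\lesssim[G]_{3Q}$.

Take the map given by Theorem \ref{Tame} and multiply its values by a cutoff that equals $1$ on $Q$ and is supported in $3Q$. The result is a map $\Pi_Q:L(Q)\to L(3Q)$ that is bounded in the norm of $W$. Its values vanish on $E$, and it fixes every function that vanishes on $E$.

Let $\{\vartheta_Q\}$ be a smooth partition of unity subordinate to a lattice of such squares. Then $\Pi F:=\sum\Pi_Q(\vartheta_QF)$ is a bounded projection of $W$ onto $\{F:F|_E=0\}$. Put $\Ext_E(F|_E):=F-\Pi F$.
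\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
\textit{Step 1.} Let $E_1\subset E_2\subset\cdots$ be finite subsets of $S$ whose union $E_\infty$ is dense in $S$. Let $f=F|_S$ with $F\in BV$. Averages of $\gamma$ over small squares centered at $x$ are at most $C_\gamma\gamma^*(x)$. Hence the mollifications of $F$ have $W$-norm $\lesssim\|F\|_{BV}$. They converge to $F$ at each point, so $\|\Ext_{E_j}f\|_W\lesssim\|F\|_{BV}$.

Take a Whitney decomposition of $\R^2\setminus S$ into small squares with $5Q\cap S=\emptyset$, and a corresponding partition of unity. Put
\[
\mathcal SG:=G-\sum_Q\theta_Q(G-\pi_QG).
\]
By (S1), the series converges absolutely in $W$. So $\mathcal S$ is bounded on $W$ and preserves values on $S$.

The functions $G_j:=\mathcal S\Ext_{E_j}f$ are bounded in $W$, hence locally precompact in $W^{m-1}_1$. Let $G$ be their limit along a fixed free ultrafilter. It depends linearly on $f$ and is smooth off $S$. By lower semicontinuity, $\|G\|_{BV}\lesssim\|F\|_{BV}$. If $m\ge3$, the convergence is locally uniform by (S2). Then $G|_S=f$, and we put $\Ext_Sf:=G$.

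\textit{Step 2.} Let $m=2$, and let $\mu$ be the vague limit of $\gamma|\nabla^2G_j|\,dx$ along the ultrafilter. For $x\in E_\infty$ and $Q=Q_r(x)$, (S1) and (S2) give in the limit $\ug_Q|f(x)-\fint_QG|\lesssim\mu(Q)$. Letting $r\to0$, we see that $g:=f-G|_S$ satisfies
\[
\sum_{x\in E_\infty}\gamma^*(x)|g(x)|\lesssim\|F\|_{BV}.
\]
The function $g$ is continuous, and $\gamma^*$ is locally bounded away from zero. Hence $g$ vanishes at all non-isolated points of $S$. For each isolated point $x$, fix a smooth bump $\psi_x$ with $\psi_x(x)=1$, with $\psi_x=0$ on $S\setminus\{x\}$, and with $\|\psi_x\|_W\lesssim\gamma^*(x)$. Put $\Ext_Sf:=G+\sum g(x)\psi_x$. The series converges absolutely in $W$. This proves (1).

\textit{Step 3.} The measure $|\nabla^mG|$ vanishes on $\mathcal H^1$-null sets \cite[Lemma 3.76]{AFP}. It also vanishes on $\{\gamma^*=+\infty\}$. Under the hypothesis of (2) it therefore vanishes on $S$. Since $G$ is smooth off $S$, we conclude that $G\in W$.
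\end{proof}

\subsection{The counterexample}\label{Counter}
The idea is that a thin layer of $m$th derivatives close to an endpoint of a gap of $\mathfrak C$ can force a linear extension to spend a fixed amount of energy inside that gap. The endpoints are dense, so this effect can be repeated without increasing the mass of the layer.

\begin{proof}[Proof of Theorem \ref{Th3}]
Put $n:=d-1$ and write points as $(x,y)\in\R^n\times\R$. Suppose that a linear extension operator exists, and let $TF$ be the extension of $F|_S$. Below, $g$ denotes a nonnegative function in $C_0^\infty((0,1)^n)$.

\textit{Step 1.} Fix $\chi\in C_0^\infty(\R)$ equal to $1$ on $[0,1]$. For $\Phi\in C_0^\infty((0,1)^d)$ put
\[
U_\Phi(x,y):=\int_0^y\Phi(x,t)\,dt,\qquad F_\Phi(x,y):=\chi(y)\int_0^y\frac{(y-t)^{m-1}}{(m-1)!}\Phi(x,t)\,dt.
\]
Let $\mu_\Phi$ be the non-atomic measure on $\R$ given by $\mu_\Phi(J):=\int_{\R^n\times J}|\nabla^mTF_\Phi|$.

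For $b\in\mathfrak C$, call $\Phi$ an \emph{$\eps$-layer for $(g,b)$} if $\Phi\ge0$, $\operatorname{supp}\Phi\subset\{|y-b|<\eps\}$, $U_\Phi(\cdot,1)=g$, and
\[
\sum_{j\le m}\int_{(0,1)^d}\bigl|\nabla_x^j(U_\Phi-g\mathbf 1_{\{y>b\}})\bigr|<\eps.
\]
Products $g(x)\phi(y)$ provide examples. For $\eps\le1$, the norm of $F_\Phi$ in $W_1^m(\R^d)$ is bounded in terms of $g$ alone. Therefore
\[
\rho(g,b):=\lim_{\eps\to0}\sup\bigl\{\mu_\Phi((b-\eps,b+\eps)):\Phi\text{ is an $\eps$-layer for }(g,b)\bigr\}
\]
is finite. It is upper semicontinuous in $b$, since an $\eps/2$-layer at a point sufficiently close to $b$ is an $\eps$-layer at $b$.

\textit{Step 2.} Given $g_1,\dots,g_s$, $b$ and $\eps$, we claim that there are $\eps$-layers $\Phi_i$ for $(g_i,b)$ such that, for every $\mathcal I\subset\{1,\dots,s\}$,
\begin{equation}\label{hump}
\mu_{\sum_{i\in\mathcal I}\Phi_i}((b-\eps,b+\eps))\ge\sum_{i\in\mathcal I}\rho(g_i,b)-\eps.
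\end{equation}
In particular, $\rho(\cdot,b)$ is superadditive.

For each $i$ take a sequence of layers realizing $\rho(g_i,b)$ whose measures converge vaguely to some $\mu_i$. Put $\eta:=\eps/s^2$. Choose $t\le\eps$ so that $\mu_i(\{0<|y-b|\le t\})<\eta$ for all $i$. Now choose successively $\Phi_i$ from the $i$th sequence, together with disjoint compact sets $J_i\subset\{0<|y-b|<t\}$, so that
\[
\mu_{\Phi_i}(J_i)>\rho(g_i,b)-\eta,\qquad\mu_{\Phi_i}(J_j)<\eta,\qquad\mu_{\Phi_j}(J_i)<\eta\qquad(j<i).
\]
This is possible far along the sequence, by vague convergence and because the measures $\mu_\Phi$ have no atoms. The triangle inequality gives \eqref{hump}.

\textit{Step 3.} Suppose that $\rho(g,y)\ge N\|g\|_1$ for all $g$ and all $y\in\mathfrak C$. This holds for $N=0$. Let $(b,b')$ be a bounded component of $\R\setminus\mathfrak C$. We shall prove that
\begin{equation}\label{gain}
\rho(g,b)\ge(N+c)\|g\|_1,\qquad c=c(m,d)>0.
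\end{equation}
Such points $b$ are dense in $\mathfrak C$. By upper semicontinuity, $N$ can then be increased indefinitely, which contradicts the finiteness of $\rho$.

Multiplying repeatedly by partitions of unity, construct nonnegative smooth functions $g_\sigma$ indexed by a finitely branching rooted tree. The root carries $g$, each $g_\sigma$ is the sum of its children, and the measures of the supports tend to zero uniformly as the generation $|\sigma|$ grows.

Choose $y_k\in\mathfrak C$ with $y_k<b$ and $y_k\to b$. Apply Step 2 at $y_k$ to the functions of generation $k$. Take $\eps_k<b-y_k$ so small that $\eps_k$ times the size of this generation tends to zero. For $k\ge|\sigma|$, let $\Phi_{\sigma,k}$ be the sum of the resulting layers over the descendants of $\sigma$ in generation $k$. It is supported in $\{y<b\}$ and is an $o(1)$-layer for $(g_\sigma,b)$ as $k\to\infty$. Put
\[
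\kappa_\sigma:=\lim_{t\to0}\limsup_{k\to\infty}\mu_{\Phi_{\sigma,k}}((b,b+t)).
\]
The mass provided by \eqref{hump} lies to the left of $b$. Hence $\rho(g_\sigma,b)\ge N\|g_\sigma\|_1+\kappa_\sigma$. By superadditivity, \eqref{gain} follows once we show that $\sum_{|\sigma|=s}\kappa_\sigma\ge c\|g\|_1$ for some $s$.

\textit{Step 4.} For $t\le b'-b$, let $\psi_t(y)$ be a standard cutoff equal to $1$ for $y\le b$ and to $0$ for $y\ge b+t$. The trace of $\psi_tF_{\Phi_{\sigma,k}}$ on $S$ does not depend on $t$. Hence neither does
\[
G_{\sigma,k}:=T(\psi_tF_{\Phi_{\sigma,k}}).
\]
As $k\to\infty$, the $W_1^m$-norm of $F_{\Phi_{\sigma,k}}$ on $\{y<b\}$ tends to $\|g_\sigma\|_1$. On $\{y>b\}$ this function converges in norm to $\chi(y)g_\sigma(x)(y-b)^{m-1}/(m-1)!$. Letting $k\to\infty$ and then $t\to0$, we get
\begin{equation}\label{Gb}
\limsup_k\|G_{\sigma,k}\|_{W_1^m}\lesssim\|T\|\,\|g_\sigma\|_1.
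\end{equation}
Also $TF_{\Phi_{\sigma,k}}-G_{\sigma,k}$ converges in norm. So $\kappa_\sigma$ may be computed with $G_{\sigma,k}$ in place of $TF_{\Phi_{\sigma,k}}$.

The map $y\mapsto(G_{\sigma,k}-\psi_tF_{\Phi_{\sigma,k}})(\cdot,y)\in L_1((0,1)^n)$ is of class $C^{m-1}$ and vanishes on $\mathfrak C$. Since $b$ is not isolated in $\mathfrak C$, its derivatives up to order $m-1$ vanish at $b$. Thus $u_{\sigma,k}:=\partial_y^{m-1}G_{\sigma,k}$ has trace $g_\sigma$ on $(0,1)^n\times\{b\}$.

\textit{Step 5.} Let $w_{\sigma,k,j}(x)$ be the average of $u_{\sigma,k}$ over $(x+[0,2^{-j}]^n)\times[b+2^{-j},b+2^{1-j}]$. Along a subsequence of $k$ these functions converge in $L_1((0,1)^n)$, for all $\sigma$ and $j$. The limits $w_{\sigma,j}$ are additive over the tree. The Poincar\'e inequality and \eqref{Gb} give
\[
\sum_j\|w_{\sigma,j+1}-w_{\sigma,j}\|_1\lesssim\|T\|\,\|g_\sigma\|_1,\qquad\|w_{\sigma,j}\|_\infty\lesssim2^{jd}\|T\|\,\|g_\sigma\|_1.
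\]
The trace inequality on thin slabs gives
\[
\limsup_j\|g_\sigma-w_{\sigma,j}\|_1\le C_3\kappa_\sigma,\qquad C_3=C_3(m,d).
\]
The sums $\sum_{|\sigma|=s}\|w_{\sigma,j+1}-w_{\sigma,j}\|_1$ are nondecreasing in $s$, and their limits are summable in $j$. Assuming $g\ne0$, we can therefore choose one index $j$ such that, for every $s$,
\[
\sum_{|\sigma|=s}\|g_\sigma-w_{\sigma,j}\|_1\le C_3\sum_{|\sigma|=s}\kappa_\sigma+\tfrac14\|g\|_1.
\]
For large $s$, the supports of the $g_\sigma$ are so small that the $L_\infty$ bound gives $\|g_\sigma-w_{\sigma,j}\|_1\ge\frac34\|g_\sigma\|_1$. Hence $\sum_{|\sigma|=s}\kappa_\sigma\ge\|g\|_1/(2C_3)$, which proves \eqref{gain}.
\end{proof}

\end{document}
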